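\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\slg}{SL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\psu}{PSU}
\DeclareMathOperator{\st}{St}

\begin{document}

\title[Cohomology of simple modules]{Non-vanishing of cohomology for the simple modules in a family of principal blocks}
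\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a long-standing question whether every simple module in the principal $p$-block of a finite group has non-zero cohomology. For $p\geq 5$ we reduce this question to almost simple groups, provided that certain unitary groups do not occur as components. We answer it positively for all finite groups whose components have cyclic Sylow $p$-subgroups or are of Lie type over a field $\mathbb F_q$ with $p \mid q-1$, with the exception of $E_8(q)$ for $p=5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $k$ an algebraically closed field of characteristic $p>0$ and $B_0(G)$ the principal block of $kG$. All modules are finite-dimensional. If $S$ is a simple $kG$-module outside $B_0(G)$, then $H^*(G,S)=0$. The converse has been open since the 1980s, see \cite{LS,BCR}.

\begin{question}
\label{question}
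\textit{Is $H^*(G,S)\neq 0$ for every simple module $S$ in $B_0(G)$?}
\end{question}

Equivalently, one asks whether every indecomposable projective $B_0(G)$-module occurs in the minimal projective resolution of $k$.

The answer is positive for $p$-soluble groups by Linnell \cite{Li}, and for $p$-constrained groups by Linnell and Stammbach \cite{LS}. Benson \cite{Be95}, completing work with Carlson and Robinson \cite{BCR}, proved that the variety of a $B_0(G)$-module without cohomology lies in the nucleus. This is the union of the varieties of those elementary abelian $p$-subgroups whose centralisers are not $p$-nilpotent. His theorem settles Question \ref{question} when every element of order $p$ has a $p$-nilpotent centraliser. For trivial source modules, non-vanishing of cohomology is decided by a theorem of Symonds \cite{Sy}, which was reproved by Hida \cite{Hi} and Okuyama \cite{Ok}.

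We do not settle Question \ref{question} in general. We reduce it to almost simple groups in nearly all cases, and we settle it for a new family of groups. Both results are expressed in terms of components.

\begin{defi}
\textit{$(a)$ We write $\Sigma(G)$ for the set of simple groups $X/Z(X)$, where $X$ is a component of $G/O_{p'}(G)$.\\
$(b)$ A simple group is called $p$-split if $p\geq 5$ and it is a group of Lie type over $\mathbb F_q$ with $p\mid q-1$, other than a Suzuki or Ree group, and other than $E_8(q)$ if $p=5$.}
\end{defi}

Twisted groups such as $\psu_n(q)$ and ${}^3D_4(q)$ are allowed in $(b)$. The members of $\Sigma(G)$ have order divisible by $p$, and $G$ is $p$-constrained exactly when $\Sigma(G)$ is empty.

\begin{theorem}
\label{family}
\textit{Let $p\geq 5$. Suppose that each member of $\Sigma(G)$ is $p$-split or has cyclic Sylow $p$-subgroups. Then $H^*(G,S)\neq 0$ for every simple module $S$ in $B_0(G)$.}
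\end{theorem}

There is no restriction here on the rank of the components or on the way in which $G$ acts on them. The family contains simple modules whose variety lies in the nucleus, so that Benson's theorem does not apply to them. We give an example after Lemma \ref{coprime}.

The proof rests on two reduction theorems. Both hold for all primes and are independent of the classification of finite simple groups. For a non-abelian simple group $L$, let $A_L$ be the inverse image of $O_{p'}(\out(L))$ in $\aut(L)$.

\begin{theorem}
\label{almost}
\textit{Suppose that for each $L\in\Sigma(G)$ the group $\out(L)$ is $p$-nilpotent and Question $\ref{question}$ has a positive answer for $A_L$. Then it has a positive answer for $G$.}
\end{theorem}

\begin{theorem}
\label{local}
\textit{Let $S$ be a simple module in $B_0(G)$ and $E$ an elementary abelian $p$-subgroup of $G$. Let $K\geq E$ be a normal subgroup of $p$-power index in $C_G(E)$. Suppose that $S|_K$ has a simple direct summand $X$. Then\\
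$(a)$ $E$ acts trivially on $X$, and $X$ lies in $B_0(K)$ and in $B_0(K/E)$,\\
$(b)$ if $H^*(K/E,X)\neq 0$, then $H^*(G,S)\neq 0$.}
\end{theorem}

The idea of passing from $G$ to a centraliser modulo a central $p$-subgroup comes from the work on trivial source modules mentioned above. We make it available for simple modules by Harish-Chandra restriction. With the classification, we obtain the following form of the reduction.

\begin{cor}
\label{final}
\textit{Let $p\geq 5$. Suppose that Question $\ref{question}$ has a positive answer for the almost simple groups whose socle has index prime to $p$. Then it has a positive answer for every finite group $G$ such that $\Sigma(G)$ contains no group $\psu_n(q)$ with $p\mid\gcd(n,q+1)$.}
\end{cor}

Section 2 collects the facts on varieties and blocks that we need. Theorems \ref{almost} and \ref{local} are proved in Section 3. Section 4 deals with the $p$-split groups and contains the proofs of Theorem \ref{family} and Corollary \ref{final}.

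\section{Background and quoted results on varieties and blocks}

Let $H^\bullet(G)$ denote $H^*(G,k)$ if $p=2$, and its even part otherwise. Let $V_G$ be its maximal ideal spectrum. For $H\leq G$, restriction induces a finite map $\iota\colon V_H\to V_G$. For a $kG$-module $M$, the $H^\bullet(G)$-module $H^*(G,M)$ is finitely generated. A general reference is \cite[Chapters 4 and 5]{Be91}.

\begin{defi}
\textit{Let $M$ be a $kG$-module. We write $W_G(M)\subseteq V_G$ for the support of $H^*(G,M)$, and $V_G(M)$ for the support of $\ext^*_{kG}(M,M)$.}
\end{defi}

Both sets are closed cones, and $W_G(M)\subseteq V_G(M)$. If $M$ is not projective, then $V_G(M)$ contains a non-zero point. The K\"unneth formula gives
\[
W_{G_1\times G_2}(M_1\otimes M_2)=W_{G_1}(M_1)\times W_{G_2}(M_2).
\]

For an elementary abelian $p$-group $E$, the variety $V_E$ is an affine space with a basis given by a basis of $E$. Let $V_E^+$ be the set of points which do not come from a proper subgroup. These are the points whose coordinates are linearly independent over $\mathbb F_p$. The group $\aut(E)$ acts freely on $V_E^+$.

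\begin{theorem}
\label{quillen}
\cite{Qu,AS} \textit{$(a)$ Each $v\in V_G$ has the form $\iota(u)$ with $E\leq G$ elementary abelian and $u\in V_E^+$. The pair $(E,u)$ is unique up to $G$-conjugacy.\\
$(b)$ For each $kG$-module $M$ and each $H\leq G$ we have $\iota^{-1}(V_G(M))=V_H(M)$.}
\end{theorem}

We call $E$ in $(a)$ an \textit{origin} of $v$. It is non-trivial if and only if $v\neq 0$. Part $(b)$ has the following consequence: if $M|_E$ is projective relative to the proper subgroups of $E$, then no point of $V_G(M)$ has origin $E$.

\begin{theorem}
\label{gaps}
\cite{BCR} \textit{If some Tate cohomology group $\widehat H^n(G,M)$ is non-zero, then $H^n(G,M)\neq 0$ for infinitely many $n>0$.}
\end{theorem}

Hence, if $p$ divides $|G|$ and $S$ is a simple module with $H^*(G,S)\neq 0$, then $W_G(S)$ contains a non-zero point.

We write $b_0(G)$ for the identity element of $B_0(G)$. The following facts can be found in \cite[Chapters 6 and 9]{Na}.

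\begin{prop}
\label{blocks}
\textit{$(a)$ If $b$ is a block of $H\leq G$ such that $b^G$ is defined and equal to $B_0(G)$, then $b=B_0(H)$. For each $p$-subgroup $Q$ we have $\br_Q(b_0(G))=b_0(C_G(Q))$.\\
$(b)$ Let $N\unlhd G$. Simple modules in $B_0(G)$ restrict to sums of simple modules in $B_0(N)$, and every simple module in $B_0(N)$ occurs in such a restriction. If $G/N$ is a $p$-group, then $b_0(G)=b_0(N)$.\\
$(c)$ If $N$ is a normal $p'$-subgroup or a central $p$-subgroup of $G$, then inflation identifies the simple modules in $B_0(G/N)$ with those in $B_0(G)$.}
\end{prop}

\begin{theorem}
\label{alperin}
\cite{Al,Da} \textit{Let $N\unlhd G$ have index prime to $p$ and let $P$ be a Sylow $p$-subgroup of $N$. If $G=NC_G(P)$, then restriction is an equivalence from $B_0(G)$-modules to $B_0(N)$-modules.}
\end{theorem}

\begin{theorem}
\label{green}
\cite{Gr} \textit{If $G$ has cyclic Sylow $p$-subgroups, then every indecomposable projective $B_0(G)$-module occurs in the minimal projective resolution of $k$.}
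\end{theorem}

Finally, let $G$ be a finite group of Lie type in characteristic different from $p$. A $kG$-module $M$ is \textit{cuspidal} if $M^U=0$ for the unipotent radical $U$ of every proper parabolic subgroup. The Steinberg module $\st$ is the top reduced homology of the Tits building with coefficients in $k$.

\begin{theorem}
\label{james}
\cite{Ja,DJ} \textit{Let $p\nmid q$. A cuspidal simple module in $B_0(\gl_n(q))$ is a quotient of $\st$.}
\end{theorem}

In the notation of James, the simple modules in the unipotent blocks are the heads $D_\lambda$ of the modules $S_\lambda$. Only $D_{(1^n)}$ can be cuspidal, and $S_{(1^n)}=\st$. See also \cite{Ge}.

\section{Reduction Theorems}

We start with three lemmas which move points of the support from one group to another. The first is close to the results on induction of idempotent modules in \cite{Be95}. We give a direct proof.

\begin{lemma}
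\label{detect}
\textit{Let $M$ be a $kG$-module and $H\leq G$. Suppose that $W_H(M)$ contains a point $v$ with an origin $E$ such that $C_G(E)\leq H$. Then $H^*(G,M)\neq 0$.}
\end{lemma}

\begin{proof}
Write $v=\iota(u)$ with $u\in V_E^+$. Let $\mathfrak m$ be the maximal ideal of $R=H^\bullet(H)$ given by $v$, and put $A=H^*(H,M)$. By Nakayama's lemma there is some $x\in A\setminus\mathfrak mA$.

Let $g\in G\setminus H$ and $H_g=H\cap gHg^{-1}$. Let $\alpha_g,\beta_g\colon R\to H^\bullet(H_g)$ be induced by the inclusion and by the map $h\mapsto g^{-1}hg$ from $H_g$ to $H$. We claim that no maximal ideal of $H^\bullet(H_g)$ contains both $\alpha_g(\mathfrak m)$ and $\beta_g(\mathfrak m)$.

Such an ideal would be given by a pair $(E',u')$ with $E'\leq H_g$. By Theorem \ref{quillen}, both $(E',u')$ and $(E',u')^g$ would be $H$-conjugate to $(E,u)$. Then some element of $HgH$ would stabilise $(E,u)$. This stabiliser is $C_G(E)\leq H$, which contradicts $g\notin H$ and proves the claim.

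The algebra $R_g=H^\bullet(H_g)/\alpha_g(\mathfrak m)H^\bullet(H_g)$ is finite-dimensional. Let $I_g$ be the kernel of the map $R\to R_g$ induced by $\beta_g$. By the claim and the lying-over theorem, $I_g\not\subseteq\mathfrak m$. So we can choose $\zeta\notin\mathfrak m$ which lies in all the ideals $I_g$.

The Mackey formula gives
\[
\res^G_H\tr_H^G(\zeta x)=\zeta x+\sum_g\tr_{H_g}^H\bigl(\beta_g(\zeta)\,x_g\bigr),
\]
where $g$ runs over representatives of the non-trivial double cosets and $x_g\in H^*(H_g,M)$. Since $\beta_g(\zeta)\in\alpha_g(\mathfrak m)H^\bullet(H_g)$, Frobenius reciprocity shows that each term of the sum lies in $\mathfrak mA$. As $\zeta x\notin\mathfrak mA$, we conclude that $\tr_H^G(\zeta x)\neq 0$.
\end{proof}

\begin{lemma}
\label{pindex}
\textit{If $K\unlhd H$ has $p$-power index and $M$ is a $kH$-module, then $\iota(W_K(M))\subseteq W_H(M)$.}
\end{lemma}

\begin{proof}
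As an $H^\bullet(H)$-module, $H^*(K,M)\cong H^*(H,k[H/K]\otimes M)$ has support $\iota(W_K(M))$. The module $k[H/K]\otimes M$ has a filtration with all factors isomorphic to $M$. The long exact sequences give the result.
\end{proof}

The next lemma uses the coaction of a central subgroup in the manner of Broto and Henn \cite{BH}.

\begin{lemma}
\label{central}
\textit{Let $E$ be a central elementary abelian $p$-subgroup of $K$, and let $X$ be a $k[K/E]$-module with $H^*(K/E,X)\neq 0$. Then $\iota(V_E)\subseteq W_K(X)$.}
\end{lemma}

\begin{proof}
Let $d$ be minimal with $H^d(K/E,X)\neq 0$. The Lyndon--Hochschild--Serre spectral sequence has $E_2^{ij}=H^i(K/E,X)\otimes H^j(E,k)$. So $H^i(K,X)=0$ for $i<d$, and there is some $0\neq x\in H^d(K,X)$.

Multiplication $\mu\colon E\times K\to K$ is a homomorphism, and $E$ acts trivially on $X$. We therefore have a map
\[
\mu^*\colon H^*(K,X)\to H^*(E,k)\otimes H^*(K,X).
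\]
Minimality of $d$ gives $\mu^*(x)=1\otimes x$. For $\zeta\in H^\bullet(K)$, the component of $\mu^*(\zeta x)$ in $H^*(E,k)\otimes H^d(K,X)$ is then $\res^K_E(\zeta)\otimes x$. Hence the annihilator of $x$ lies in the kernel of $\res^K_E$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{local}$]
The normal $p$-subgroup $E$ of $K$ acts trivially on the simple module $X$. By Proposition \ref{blocks}, $\br_E(b_0(G))=b_0(C_G(E))=b_0(K)$. So $b_0(G)-b_0(K)$ is a linear combination of sums over non-trivial $E$-conjugacy orbits in $G$.

Let $i\colon X\to S$ and $\pi\colon S\to X$ be $kK$-homomorphisms with $\pi i=1$. For $g\in G$ and $e\in E$ we have $\pi\, ege^{-1}\, i=\pi g i$. Hence each of the orbit sums $y$ above satisfies $\pi y i=0$. It follows that $\pi b_0(K)i=\pi b_0(G)i=1$, so $X$ lies in $B_0(K)$. Proposition \ref{blocks}$(c)$ completes the proof of $(a)$.

Assume that $H^*(K/E,X)\neq 0$ and choose $u\in V_E^+$. By Lemma \ref{central}, the image of $u$ lies in $W_K(X)\subseteq W_K(S)$. By Lemma \ref{pindex}, its image lies in $W_{C_G(E)}(S)$. Now Lemma \ref{detect} with $H=C_G(E)$ gives $(b)$.
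\end{proof}

\begin{defi}
\textit{A counterexample is a pair $(G,S)$, where $S$ is a simple module in $B_0(G)$ with $H^*(G,S)=0$. It is called reduced if $O_{p'}(G)=O_p(G)=1$ and $S|_{F^*(G)}$ is a direct sum of isomorphic simple modules.}
\end{defi}

For a reduced counterexample we write
\[
N=F^*(G)=L_1\times\dots\times L_n,\qquad T=T_1\otimes\dots\otimes T_n .
\]
Here the $L_i$ are the members of $\Sigma(G)$, with repetitions, and $T$ is the simple constituent of $S|_N$. Each $T_i$ lies in $B_0(L_i)$. Since $C_G(N)=1$, we regard $G$ as a subgroup of $\aut(N)$.

\begin{prop}
\label{reduced}
\textit{If a counterexample $(G,S)$ is not reduced, then there is a counterexample $(G_1,S_1)$ with $|G_1|<|G|$ and $\Sigma(G_1)\subseteq\Sigma(G)$.}
\end{prop}

\begin{proof}
If $O_{p'}(G)\neq 1$, we take $G_1=G/O_{p'}(G)$ and $S_1=S$. So assume that $O_{p'}(G)=1$.

Suppose that $O_p(G)\neq 1$. Put $E=\Omega_1(Z(O_p(G)))$ and $K=C_G(E)\unlhd G$. By Clifford's theorem $S|_K$ is semisimple. If $X$ is a simple summand, then $(K/E,X)$ is a counterexample by Theorem \ref{local}. As $E$ is central in $K$, we have $O_{p'}(K/E)=1$, and the components of $K/E$ are the images of the components of $K$. These are components of $G$.

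Now suppose that $O_p(G)=1$, and let $I<G$ be the inertia group of a simple constituent of $S|_{F^*(G)}$. Then $S=\ind_I^G S_1$ for a simple $kI$-module $S_1$, and $H^*(I,S_1)=0$ by Shapiro's lemma. For each conjugacy class $\mathcal K$ of $G$, the sum of $\mathcal K$ acts on $S$ by the same scalar as the sum of $\mathcal K\cap I$ acts on $S_1$. So the block of $S_1$ induces to $B_0(G)$, and it is principal by Proposition \ref{blocks}$(a)$.

Finally, $F^*(G)\unlhd I$ is a product of non-abelian simple groups and has trivial centraliser. Hence $F^*(I)=F^*(G)$, $O_{p'}(I)=1$ and $\Sigma(I)=\Sigma(G)$.
\end{proof}

We next isolate the property of the components which excludes a reduced counterexample.

\begin{defi}
\label{good}
\textit{Let $L$ be a non-abelian simple group and $T$ a simple module in $B_0(L)$. We call $(L,T)$ good if $\aut(L)$ has normal subgroups $A$ and $A^+$, with $L\leq A\leq A^+$, such that\\
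$(a)$ $A/L$ is a $p'$-group and $A^+/A$ is a $p$-group,\\
$(b)$ for each simple module $Y$ in $B_0(A)$ lying over $T$, the set $W_A(Y)$ contains a non-zero point with an origin $E$ such that $C_{\aut(L)}(E)\leq A^+$.}
\end{defi}

\begin{prop}
\label{notgood}
\textit{In a reduced counterexample $(G,S)$, some pair $(L_i,T_i)$ is not good.}
\end{prop}

\begin{proof}
Suppose that all pairs are good, with associated groups $A_i\leq A_i^+$. Put
\[
A=\prod_i A_i,\qquad H=G\cap A,\qquad H^+=G\cap\prod_iA_i^+ .
\]
The group $H$ is normal in $G\cap\prod_i\aut(L_i)$, which is normal in $G$. So $S|_H$ is a direct sum of simple modules in $B_0(H)$. Let $X$ be one of them. The module $\ind_H^AX$ is semisimple, since its restriction to $N$ is semisimple and $p\nmid|A:N|$.

We claim that $\ind_H^AX$ has a summand in $B_0(A)$. Write $b_0(A)=\sum_{a\in A}\beta_aa$ and put $z=\sum_{h\in H}\beta_hh\in Z(kH)$. Consider the composite of the inclusion $X\to\ind_H^AX$, multiplication by $b_0(A)$, and the projection onto $X$. It is multiplication by $z$. Since $X$ lies in $B_0(H)$, this is the scalar $\sum_{h\in H}\beta_h$.

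Let $P$ be a Sylow $p$-subgroup of $N$, and hence of $A$. Then $C_A(P)=Z(P)\times R$ for a $p'$-group $R$, and $\br_P(b_0(A))=|R|^{-1}\sum_{r\in R}r$. The coefficients $\beta_h$ are constant on $P$-conjugacy orbits, so
\[
\sum_{h\in H}\beta_h=\sum_{h\in C_H(P)}\beta_h=\frac{|R\cap H|}{|R|}\neq 0 .
\]
This proves the claim.

Let $Y=Y_1\otimes\dots\otimes Y_n$ be a simple summand of $\ind_H^AX$ in $B_0(A)$. Then $Y_i$ lies in $B_0(A_i)$ and over $T_i$. Choose points of $W_{A_i}(Y_i)$ as in Definition \ref{good}, given by pairs $(E_i,u_i)$. Note that $1\neq E_i\leq L_i$. Put $E=\prod_iE_i$.

We may multiply each $u_i$ by a non-zero scalar, because supports are cones. Choosing these scalars one at a time and avoiding finitely many values at each step, we arrange that $u=(u_1,\dots,u_n)$ lies in $V_E^+$. Its image $v\in V_A$ lies in $W_A(Y)$.

As an $H^\bullet(A)$-module, $H^*(A,Y)$ is a direct summand of $H^*(A,\ind_H^AX)\cong H^*(H,X)$. So $v=\iota(v')$ for some $v'\in W_H(X)\subseteq W_H(S)$. An origin $E'$ of $v'$ is $A$-conjugate to $E$. Since $A_i^+\unlhd\aut(L_i)$, we get $E'=\prod_iE_i'$ with $1\neq E_i'\leq L_i$ and $C_{\aut(L_i)}(E_i')\leq A_i^+$.

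An element of $C_G(E')$ centralises a non-trivial subgroup of each $L_i$, so it normalises each $L_i$. Hence $C_G(E')\leq H^+$. As $H^+/H$ is a $p$-group, Lemmas \ref{pindex} and \ref{detect} give $H^*(G,S)\neq 0$, a contradiction.
\end{proof}

\begin{lemma}
\label{outer}
\textit{Let $L$ be a non-abelian simple group of order divisible by $p$. Suppose that $\out(L)$ is $p$-nilpotent and that Question $\ref{question}$ has a positive answer for $A_L$. Then $(L,T)$ is good for each simple module $T$ in $B_0(L)$.}
\end{lemma}

\begin{proof}
Take $A=A_L$ and $A^+=\aut(L)$. The required non-zero point exists by Theorem \ref{gaps}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{almost}$]
Among the groups satisfying the hypothesis, take a counterexample of least order. It is reduced by Proposition \ref{reduced}. This contradicts Lemma \ref{outer} and Proposition \ref{notgood}.
\end{proof}

\section{The $p$-split Groups of Lie Type}

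In this section $p\geq 5$ and $p\mid q-1$, so $q\geq 11$. Fix $\zeta\in\mathbb F_q^\times$ of order $p$.

Let $\mathbf G$ be a simple algebraic group, not of type $E_8$ if $p=5$, with a Frobenius morphism $F$ defining an $\mathbb F_q$-structure. Fix an $F$-stable maximal torus in an $F$-stable Borel subgroup. Let $\Lambda$ be its cocharacter group and $\alpha_1,\dots,\alpha_r$ the simple roots. Then $F$ acts on $\Lambda$ as $q\phi$, where $\phi$ comes from a symmetry of the Dynkin diagram.

Let $-\alpha_0=\sum_{i\geq1}n_i\alpha_i$ be the highest root and put $n_0=1$. For a $\phi$-orbit $\mathcal O$ on $\{0,\dots,r\}$, put $n_{\mathcal O}=\sum_{i\in\mathcal O}n_i$. Inspection of the diagrams gives $n_{\mathcal O}\leq 6$ in type $E_8$ and $n_{\mathcal O}\leq4$ in all other types. Thus
\begin{equation}
\label{marks}
n_{\mathcal O}<p .
\end{equation}

For a $p$-split group $L$, let $\widehat L$ be its group of inner-diagonal automorphisms. This is $\mathbf G^F$ for $\mathbf G$ of adjoint type. We use the following facts from \cite[Section 2.5]{GLS}.
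\begin{itemize}
\item The group $\out(L)$ is soluble.
\item The group $\aut(L)/\widehat L$ is the direct product of a cyclic group and a subgroup of the symmetric group of degree $3$. In particular it is $p$-nilpotent.
\item The index $|\widehat L:L|$ is divisible by $p$ only if $L=\psl_n(q)$ with $p\mid n$.
\end{itemize}
Automorphisms of $L$ permute the unipotent radicals of parabolic subgroups, so they preserve cuspidality. We treat cuspidal modules first.

\begin{lemma}
\label{coprime}
\textit{Let $M$ be a $kG$-module, and let $E\leq G$ be an elementary abelian $p$-subgroup normalising a $p'$-subgroup $U$. If $C_U(E)=1$ and $M^U=0$, then no point of $V_G(M)$ has origin $E$.}
\end{lemma}

\begin{proof}
The sum of the elements of $U$ annihilates $M$, so $-\sum_{u\neq1}u$ acts as the identity. This element is a sum of relative traces from the proper subgroups $C_E(u)$ of $E$. By Higman's criterion, $M|_E$ is projective relative to the proper subgroups of $E$. Now apply Theorem \ref{quillen}$(b)$.
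\end{proof}

For example, $B_0(\gl_p(q))$ contains a cuspidal simple module \cite{DJ}. The centraliser of a non-central elementary abelian $p$-subgroup of $\gl_p(q)$ is a Levi complement of a proper parabolic subgroup. So the variety of this module comes from the centre, and it lies in the nucleus.

\begin{lemma}
\label{projective}
\textit{Suppose that $\mathbf G$ is simply connected and $p\nmid|Z(\mathbf G^F)|$. Then each cuspidal $k\mathbf G^F$-module is projective. In particular, $B_0(\mathbf G^F)$ contains no cuspidal simple module.}
\end{lemma}

\begin{proof}
Let $x\in\mathbf G^F$ have order $p$. We show that $C_{\mathbf G}(x)$ lies in an $F$-stable Levi complement of a proper $F$-stable parabolic subgroup.

Since $\Lambda$ is the coroot lattice, $x$ is $\mathbf G$-conjugate to $t=\lambda(\zeta)$ for a unique $\lambda\in\Lambda$ such that $\lambda/p$ lies in the closed fundamental alcove. We have $F(t)=(\phi\lambda)(\zeta)$, and $\phi$ preserves the alcove. So $\phi\lambda=\lambda$ and $t\in\mathbf G^F$. Centralisers of semisimple elements of $\mathbf G$ are connected. By the Lang--Steinberg theorem we may therefore assume that $x=t$.

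Put $s_i=\langle\alpha_i,\lambda\rangle$ for $i\geq1$, and $s_0=p+\langle\alpha_0,\lambda\rangle$. These are non-negative integers, constant on $\phi$-orbits, with $\sum_in_is_i=p$. The roots of $C_{\mathbf G}(t)$ lie in the span of those $\alpha_i$ with $s_i=0$.

Suppose that $s_i\neq0$ on only one orbit $\mathcal O$. Then $n_{\mathcal O}s_i=p$ for $i\in\mathcal O$, and \eqref{marks} forces $s_i=p$. This makes $t$ central, which is excluded. So $s_i\neq 0$ on at least two orbits.

The total number of orbits is one more than the rank of $\Lambda^\phi$. Hence there is some $0\neq\mu\in\Lambda^\phi$ orthogonal to all $\alpha_i$ with $s_i=0$. The parabolic subgroup and the Levi complement defined by $\mu$ are as required.

Now let $E\neq1$ be an elementary abelian $p$-subgroup of $\mathbf G^F$, and apply the above to some $1\neq x\in E$. Then $E$ lies in the Levi complement and has no non-trivial fixed point on the unipotent radical. By Lemma \ref{coprime}, the variety of a cuspidal module contains no non-zero point, so the module is projective. The last statement follows because $p$ divides $|\mathbf G^F|$.
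\end{proof}

\begin{prop}
\label{cuspidal}
\textit{If $L$ is $p$-split and $T$ is a cuspidal simple module in $B_0(L)$, then $(L,T)$ is good.}
\end{prop}

\begin{proof}
By Lemma \ref{projective}, $L=\psl_n(q)$ with $p\mid n$. Choose a simple module in $B_0(\widehat L)$ lying over $T$. It is cuspidal, and its inflation lies in $B_0(\gl_n(q))$. By Theorem \ref{james} and Clifford's theorem, $T$ is a quotient of $\st|_L$.

The Solomon--Tits theorem gives an exact sequence of $kL$-modules
\[
0\to\st\to C_{n-2}\to\dots\to C_0\to k\to0 .
\]
Each $C_j$ is a sum of modules $k[L/Q]$, where $Q$ is a proper parabolic subgroup. If $U$ is the unipotent radical of $Q$, then
\[
\ext^*_{kL}(k[L/Q],T)=H^*(Q/U,T^U)=0 .
\]
Therefore $H^{n-1}(L,T)\cong\homo_{kL}(\st,T)\neq0$.

We now define $A$ and $A^+$. We have $\aut(L)=\pgl_n(q)\rtimes\Gamma$, where the abelian group $\Gamma$ is generated by the field automorphisms and the inverse transpose. Each element of $\Gamma$ fixes the permutation matrices and acts on the diagonal matrices as a power map $d\mapsto d^e$.

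Let $\Gamma^+$ consist of the elements with $e\equiv1\pmod p$, and let $\Gamma'$ be its Hall $p'$-subgroup. The elements of $\Gamma'$ satisfy $e\equiv1$ modulo the $p$-part of $q-1$. So $\Gamma'$ centralises the Sylow $p$-subgroup of the cyclic group $D=\pgl_n(q)/L$. Put $A^+=\pgl_n(q)\rtimes\Gamma^+$. Then $O_{p'}(D)\Gamma'$ is a normal $p$-complement of $A^+/L$, and we let $A$ be its inverse image. Both $A$ and $A^+$ are normal in $\aut(L)$.

A Sylow $p$-subgroup $\widehat P$ of $\gl_n(q)$ is generated by the diagonal $p$-elements and a Sylow $p$-subgroup $\Pi$ of the group of permutation matrices. It is centralised by $\Gamma'$. It is also centralised by each diagonal matrix with an entry $c$ on one $\Pi$-orbit and the entry $1$ elsewhere. Since $\Pi$-orbits have $p$-power length, these matrices, for $c$ of order prime to $p$, cover $O_{p'}(D)$. So $A=LC_A(P)$ for a Sylow $p$-subgroup $P$ of $L$.

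Let $Y$ be a simple module in $B_0(A)$ lying over $T$. By Theorem \ref{alperin}, $Y|_L\cong T$ and $H^*(A,Y)\cong H^*(L,T)\neq0$. By Theorem \ref{gaps}, $W_A(Y)$ contains a non-zero point. Let $E\leq L$ be an origin of this point. Let $\widehat E$ be its inverse image in $\gl_n(q)$, and let $Z$ be the group of scalar matrices.

An element of $C_{\aut(L)}(E)$ lifts to an automorphism $\sigma$ of $\gl_n(q)$. This acts on $Z$ as a power map $z\mapsto z^e$ and satisfies $\sigma(x)\in xZ$ for $x\in\widehat E$. We have to show that $e\equiv1\pmod p$. There are three cases.
\begin{itemize}
\item Suppose that $\widehat E$ is non-abelian. Then some commutator in $\widehat E$ is a scalar of order $p$. It is fixed by $\sigma$, so $e\equiv1\pmod p$.
\item Suppose that $x^p\notin Z^p$ for some $x\in\widehat E$. Since $\sigma(x^p)\in x^pZ^p$, the automorphism $\sigma$ acts trivially on $Z/Z^p$. Again $e\equiv1\pmod p$.
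\item Otherwise $\widehat E$ is generated by $Z$ and commuting elements of order $p$, so it is diagonalisable over $\mathbb F_q$. It has at least two common eigenspaces. Ordering them defines a proper parabolic subgroup whose unipotent radical $U$ is normalised by $E$ and satisfies $C_U(E)=1$. As $Y^U=0$, this contradicts Lemma \ref{coprime}.
\end{itemize}
Thus $C_{\aut(L)}(E)\leq A^+$.
\end{proof}

We turn to non-cuspidal modules. Let $T$ be a simple module for a $p$-split group $L$. We say that a standard parabolic subgroup $UM$ of $\widehat L$, with unipotent radical $U$ and standard Levi complement $M$, is \textit{minimal for $T$} if it is minimal subject to $T^U\neq0$.

The next lemma is the usual Mackey formula argument of modular Harish-Chandra theory, compare \cite{GHM}. We need it for a larger class of groups.

\begin{lemma}
\label{semisimple}
\textit{Let $N_0=L_1\times\dots\times L_s$ be a product of $p$-split groups which is normal in a finite group $G_0$. Suppose that $G_0$ normalises each $L_i$ and induces inner-diagonal automorphisms on it. Let $Y$ be a simple $kG_0$-module lying over $T_1\otimes\dots\otimes T_s$, and let $U_iM_i\leq\widehat L_i$ be minimal for $T_i$. Put $U=\prod_iU_i$, and let $M$ be the inverse image of $\prod_iM_i$ in $G_0$. Then $Y^U$ is a non-zero semisimple direct summand of $Y|_M$.}
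\end{lemma}

\begin{proof}
The constituents of $Y|_{L_i}$ are conjugates of $T_i$ by elements of the standard torus of $\widehat L_i$. This torus normalises all standard unipotent radicals. So $Y^U\neq0$, and $Y^{U'}=0$ for each standard unipotent radical $U'>U$ of $N_0$.

The idempotent $e_U=|U|^{-1}\sum_{u\in U}u$ commutes with $M$, so $Y^U=e_UY$ is a summand of $Y|_M$. Let $X$ be a simple $kM$-submodule of $Y^U$. Since $X$ generates $Y$, the Bruhat decomposition gives
\[
Y^U=\sum_wkM\cdot e_UwX ,
\]
where $w\in N_0$ runs over representatives of the distinguished double coset representatives in the Weyl group.

By \cite[Section 2.8]{Ca}, $U'=U(M\cap{}^wU)$ is a standard unipotent radical, and $U'=U$ only if $w$ normalises $M$. As ${}^wU$ fixes $wX$, we have $e_UwX=e_{U'}wX\subseteq Y^{U'}$. So only those $w$ which normalise $M$ contribute to the sum. For such $w$, the space $e_UwX$ is a homomorphic image of the simple $kM$-module $wX$.
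\end{proof}

\begin{lemma}
\label{centraliser}
\textit{Let $L$ be $p$-split and let $T$ be a non-cuspidal simple module in $B_0(L)$. If $UM$ is minimal for $T$, then $M=C_{\widehat L}(E)$ for some elementary abelian $p$-subgroup $1\neq E\leq L$.}
\end{lemma}

\begin{proof}
Since $M\neq\widehat L$, the condition $E\neq1$ will hold automatically.

Assume first that $p\nmid|\widehat L:L|$. Take $\mathbf G$ adjoint and write $M=\mathbf M^F$, where $\mathbf M$ corresponds to a $\phi$-stable set $J$ of simple roots. Let $\Lambda_J$ be the set of elements of $\Lambda^\phi$ orthogonal to $J$. It is the cocharacter group of the maximal split central torus $\mathbf S$ of $\mathbf M$. It has a basis consisting of the sums $\omega_{\mathcal O}$ of fundamental coweights over the $\phi$-orbits $\mathcal O$ outside $J$. Put
\[
E=\{\lambda(\zeta)\mid\lambda\in\Lambda_J\}\cong\Lambda_J/p\Lambda_J .
\]
This is a $p$-subgroup of $\widehat L$, hence of $L$, and it is centralised by $M$.

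If $\alpha$ is not a root of $\mathbf M$, then $0<|\langle\alpha,\omega_{\mathcal O}\rangle|\leq n_{\mathcal O}$ for some $\mathcal O$. By \eqref{marks}, $\alpha$ is non-trivial on $E$. So $C_{\mathbf G}(E)^\circ=\mathbf M$. Each $g\in C_{\widehat L}(E)$ therefore normalises $\mathbf M$ and $\mathbf S$. It acts on $\Lambda_J$ with finite order and trivially modulo $p$. By Minkowski's lemma it acts trivially, so $g\in C_{\mathbf G}(\mathbf S)^F=M$.

Now assume that $L=\psl_n(q)$ with $p\mid n$. Then $M$ is the image of $\widehat M=\prod_{i=1}^t\gl_{m_i}(q)$. We claim that each $m_i$ is equal to $1$ or divisible by $p$.

Choose a simple module $Y$ in $B_0(\widehat L)$ lying over $T$ and inflate it to $\gl_n(q)$. By Lemma \ref{semisimple}, $Y|_{\widehat M}$ has a simple summand $X\subseteq Y^U$. The group $\widehat M$ is the centraliser in $\gl_n(q)$ of the elementary abelian group $\Omega_1(O_p(Z(\widehat M)))$. So $X$ lies in $B_0(\widehat M)$ by Theorem \ref{local}$(a)$. If $m_i\geq2$, then the constituents of $X$ on $\slg_{m_i}(q)$ lie in the principal block. They are cuspidal by minimality of $UM$. Lemma \ref{projective} gives $p\mid m_i$, as claimed.

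In particular the number of indices $i$ with $m_i=1$ is divisible by $p$. Consider the following block scalar matrices, with the identity in all blocks not mentioned:
\begin{itemize}
\item those with $\zeta$ in one block of size divisible by $p$,
\item those with $\zeta$ and $\zeta^{-1}$ in two blocks of size $1$.
\end{itemize}
They have determinant $1$, and their common eigenspaces are exactly the blocks. Let $E\leq L$ be generated by their images.

Each of these matrices $x$ has at most $3$ eigenvalues, and $3<p$. So $x$ is not conjugate to $cx$ for any scalar $c\neq1$. Hence $C_{\widehat L}(E)$ is the image of their common centraliser in $\gl_n(q)$, which is $\widehat M$.
\end{proof}

\begin{prop}
\label{noncuspidal}
\textit{Let $(G,S)$ be a reduced counterexample. Suppose that, for some $i$, the group $L_i$ is $p$-split and $T_i$ is not cuspidal. Then there is a counterexample $(G_1,S_1)$ with $|G_1|<|G|$ such that each member of $\Sigma(G_1)$ is $p$-split or lies in $\Sigma(G)$.}
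\end{prop}

\begin{proof}
Let $I$ be the set of all such indices $i$. Put $N_0=\prod_{i\in I}L_i$ and $N_1=\prod_{i\notin I}L_i$. Since $T$ is $G$-stable, both groups are normal in $G$. Let $G_0\unlhd G$ consist of the elements which normalise each $L_i$ with $i\in I$ and induce an inner-diagonal automorphism on it.

For $i\in I$, choose $U_iM_i$ minimal for $T_i$ and choose $E_i$ as in Lemma \ref{centraliser}. Define $U$ and $M$ as in Lemma \ref{semisimple}, and put $E=\prod_{i\in I}E_i$. As $S|_{G_0}$ is semisimple, Lemma \ref{semisimple} shows that $S|_M$ has a simple direct summand.

The group $C_G(E)$ normalises each $L_i$ with $i\in I$, and $C_G(E)\cap G_0=M$. So $C_G(E)/M$ embeds in $\prod_{i\in I}\aut(L_i)/\widehat L_i$ and is $p$-nilpotent. Let $K/M$ be its normal $p$-complement.

Choose an indecomposable summand $X$ of $S|_K$ such that $X|_M$ has a simple summand. Since $p\nmid|K:M|$, the module $X$ is a summand of $\ind_M^KX_0$ for some indecomposable $kM$-module $X_0$. Then $X|_M$ is a sum of conjugates of $X_0$, so $X_0$ is simple and $X|_M$ is semisimple. Using $p\nmid|K:M|$ again, we see that $X$ is semisimple, and hence simple. By Theorem \ref{local}, $(K/E,X)$ is a counterexample, and $|K/E|<|G|$.

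It remains to determine $\Sigma(K/E)$. Let $R/E=O_{p'}(K/E)$. We have $N_1\unlhd K$, and $R\cap N_1=1$ because $R$ is $p$-soluble. A component of $K/R$ is either the image of some $L_i$ with $i\notin I$, or it centralises $N_1R/R$. In the second case it lies in $C_K(N_1)/R$, so its simple quotient is a composition factor of $C_K(N_1)$.

The group $C_K(N_1)$ acts faithfully on $N_0$ and normalises each factor. Its intersection with $N_0$ is $\prod_{i\in I}(M_i\cap L_i)$, and the quotient by this intersection embeds in the soluble group $\prod_{i\in I}\out(L_i)$. The non-abelian composition factors of $M_i\cap L_i$ are groups of Lie type over extensions of the field of definition of $L_i$. None of them is a Suzuki or Ree group or has type $E_8$. So they are $p$-split.
\end{proof}

Putting the two cases together, we can strengthen Theorem \ref{almost}.

\begin{theorem}
\label{combined}
\textit{Let $p\geq5$. Suppose that each $L\in\Sigma(G)$ satisfies one of the following:\\
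$(a)$ $L$ is $p$-split,\\
$(b)$ $\out(L)$ is $p$-nilpotent and Question $\ref{question}$ has a positive answer for $A_L$.\\
Then Question $\ref{question}$ has a positive answer for $G$.}
\end{theorem}

\begin{proof}
Among the groups satisfying the hypothesis, take a counterexample $(G,S)$ of least order. By Proposition \ref{reduced} it is reduced. By Proposition \ref{noncuspidal}, $T_i$ is cuspidal whenever $L_i$ is $p$-split. So all pairs $(L_i,T_i)$ are good, by Proposition \ref{cuspidal} and Lemma \ref{outer}. This contradicts Proposition \ref{notgood}.
\end{proof}

The classification of finite simple groups enters through the following observation.

\begin{lemma}
\label{cfsg}
\textit{Let $p\geq5$ and let $L$ be a non-abelian simple group such that $\out(L)$ is not $p$-nilpotent. Then $L=\psl_n(q)$ with $p\mid\gcd(n,q-1)$, or $L=\psu_n(q)$ with $p\mid\gcd(n,q+1)$. In particular, the Sylow $p$-subgroups of $L$ are not cyclic.}
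\end{lemma}

\begin{proof}
In this proof $q$ is an arbitrary prime power. If $L$ is alternating, sporadic or the Tits group, then $|\out(L)|\leq4$. If $L$ is of Lie type, then the quotient of $\out(L)$ by the group of outer diagonal automorphisms is $p$-nilpotent, see \cite[Theorem 2.5.12]{GLS}. So $p$ divides the order of the latter group, which happens only in the listed cases. In these cases $n\geq5$, and the diagonal matrices give an elementary abelian $p$-subgroup of rank at least $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{family}$]
Let $L\in\Sigma(G)$ have cyclic Sylow $p$-subgroups. Then $\out(L)$ is $p$-nilpotent by Lemma \ref{cfsg}. The Sylow $p$-subgroups of $A_L$ are those of $L$, so Question \ref{question} has a positive answer for $A_L$ by Theorem \ref{green}. Thus Theorem \ref{combined} applies to $G$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{final}$]
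Let $L\in\Sigma(G)$. If $\out(L)$ is $p$-nilpotent, then $L$ satisfies condition $(b)$ of Theorem \ref{combined} by hypothesis. Otherwise Lemma \ref{cfsg} shows that $L=\psl_n(q)$ with $p\mid q-1$, and this group is $p$-split. The result follows from Theorem \ref{combined}.
\end{proof}

\end{document}
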